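\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exem}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\W}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\inte}{int}
\begin{document}
\title{Structural stability of endomorphisms with saddles and singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give sufficient conditions for the $C^\infty$-structural stability of Axiom A endomorphisms with singularities, in every dimension. Unlike in Berger's theorem on attractor-repellor maps, saddle basic pieces are allowed, and their stable and unstable manifolds may both cross the singular set. The conditions are infinitesimal stability along orbits, strong transversality, and a restriction on the way unstable manifolds meet the singularities. This restriction cannot be dropped: in every dimension at least three, a saddle-focus whose unstable manifold crosses a fold gives an open set of unstable maps. We also show that the transversality hypothesis of Berger's theorem has to be strengthened.
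\end{abstract}
\tableofcontents

\section{Motivations and main results}

\subsection{Stability of hyperbolic dynamics}
Let $M$ be a closed manifold whose components all have dimension $d\ge1$, and let $f:M\to M$ be smooth. A point is \emph{singular} if $T_xf$ is not invertible, and \emph{regular} otherwise. We write $S$ for the singular set and $\Omega$ for the non-wandering set. The map $f$ is \emph{$C^\infty$-structurally stable} if every $C^\infty$-close map $f'$ satisfies $f'\circ h=h\circ f$ for some homeomorphism $h$.

By the work of Robbin \cite{Robbin}, Robinson \cite{Robinson} and Ma\~n\'e \cite{Mane}, the $C^1$-stable diffeomorphisms are those which satisfy Axiom A and strong transversality. The non-invertible theory began with Shub \cite{Shub} and Przytycki \cite{P76,P77}. Iglesias, Portela and Rovella \cite{IPR12} found the appropriate transversality condition and characterized $C^1$-stability on surfaces. Tikhomirov \cite{Ti} has recently done so in all dimensions.

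A $C^1$-stable map has no singularities. In their presence, Berger and Kocsard \cite{BK} obtain a conjugacy of the inverse limits. For a conjugacy on $M$ there are the examples of \cite{IPR08} and the theorem of Berger \cite{B12}, which is the closest predecessor of this work. That theorem excludes saddles. The problem of describing the stable Axiom A maps with singularities is raised, for surfaces, in \cite{B17}.

\begin{defi}
The map $f$ satisfies \emph{Axiom A} if $\Omega$ is the closure of the periodic points and is the disjoint union of two compact invariant sets $R$ and $H$ such that:
\begin{itemize}
\item $f$ is expanding on $R$;
\item $H$ is hyperbolic with nowhere zero stable bundle, and $f_{|H}$ is bijective.
\end{itemize}
\end{defi}

The local stable manifold of a point of $R$ is that point. A \emph{preorbit} of $x$ is a sequence $(x_n)_{n\ge0}$ with $x_0=x$ and $f(x_{n+1})=x_n$. It tends either to $R$ or to $H$. In the second case we call it an \emph{$H$-preorbit}. Then for large $n$ the point $x_n$ lies on a local unstable manifold, with tangent space $E^u(x_n)$, and $Tf^n(E^u(x_n))$ is the \emph{unstable space} of the preorbit.

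\subsection{Stability of the singularities along orbits}
The \emph{tree} with root $z$ and depth $n$ is the disjoint union
\[\T_n(z)=\coprod_{k=0}^n f^{-k}(z).\]
The vertices \emph{above} a vertex are its iterated preimages. A \emph{field} on the tree is a family $\sigma=(\sigma_x)$ of germs of smooth vector fields, one at each vertex. Its \emph{value} at $x$ is $\sigma(x)=\sigma_x(x)$. We put
\[L\sigma=\big(\sigma_{f(x)}\circ f-Tf\circ\sigma_x\big)_{x\neq\mathrm{root}}.\]
The field is \emph{invariant} if $L\sigma=0$. The tree is \emph{infinitesimally stable} if every family $\zeta$ of germs of vector fields along $f$ is of the form $L\sigma$. This is the germ version of Mather's condition \cite{Mather} for composed mappings; see \cite{B12,Nakai}.

\subsection{Statement of the results}

\begin{thm}[Main result]\label{main}
Let $f$ be a smooth endomorphism of $M$ such that:
\begin{itemize}
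\item[(i)] $f$ satisfies Axiom A;
\item[(ii)] $S\cap\Omega=\emptyset$;
\item[(iii)] every tree $\T_n(z)$ is infinitesimally stable;
\item[(iv)] if $z$ lies on a local stable manifold $W^s$ and $(x^1_n),\dots,(x^m_n)$ are distinct $H$-preorbits of $z$, with $m\ge0$, then for every large $n$ evaluation sends the invariant fields on $\T_n(z)$ onto
\[T_zM/T_zW^s\times\prod_{j=1}^m T_{x^j_n}M/E^u(x^j_n);\]
\item[(v)] if a singular point $x$ has an $H$-preorbit, then it has only one, no iterated preimage of $x$ is singular, and the unstable space of this preorbit is a hyperplane complementary to $\ker T_xf$.
\end{itemize}
Then $f$ is $C^\infty$-structurally stable, with conjugacies close to the identity. Moreover conditions (i)--(v) define an open set of maps.
\end{thm}

The values at $z$ of the invariant fields are the directions along which the singularities of the tree do not change. So (iv) puts the singular strata, the stable manifold and all the unstable manifolds in general position. When $S$ is empty, it is the transversality condition of \cite{IPR12,Ti}, and \cite{Ti} gives the stronger conclusion of $C^1$-stability.

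Condition (v) is void when the unstable manifolds of $H$ avoid $S$. Saddles of any index are allowed in that case, and singular orbits may converge to them.

\begin{exem}
Let $d\ge2$ and let $f_0$ be the product of north-south maps of $\mathbb S^1$ and $\mathbb S^{d-1}$. Let $p$ be the product of the sink of $\mathbb S^1$ with the source of $\mathbb S^{d-1}$. Take a small wandering cube $B$ with coordinates $(u,w)$ in which $W^u(p)=\{u=0\}$. Let $\phi(u,w)=(\phi_w(u),w)$ be a self-map of $B$, equal to the identity near $\partial B$. By multijet transversality, a generic such $\phi$ has stable multigerms, with strata transverse to $\{u=0\}$. Then $f_0\circ\phi$ satisfies (i)--(v). Its unstable hypersurface may carry folds, cusps, and Morin singularities of any multiplicity up to $d$.
\end{exem}

One would like (i)--(iv) alone to imply stability. This is false.

\begin{thm}\label{sharp}
For every $d\ge3$, there is an endomorphism of $\mathbb S^2\times\mathbb S^{d-2}$ which satisfies (i)--(iv) and has a $C^\infty$-neighbourhood containing no structurally stable map. Its non-wandering set consists of four fixed points and its singularities are folds. The only unstable manifold of $H$ which meets them has codimension two and is nowhere tangent to the kernel.
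\end{thm}

We do not claim that (iii)--(v) are necessary for stability. Nor do we treat components of different dimensions, which \cite{B12} allows.

\subsection{Links with the attractor-repellor case}
The map is \emph{attractor-repellor} when $H$ contains its unstable manifolds.

\begin{coro}\label{AR}
Let $f$ be an attractor-repellor map satisfying (i) and (iii), whose singular orbits avoid $\Omega$. Suppose that for every $z$ on a local stable manifold $W^s$ of $H$ and every $n$, the space $T_zW^s$ and the values at $z$ of the invariant fields on $\T_n(z)$ span $T_zM$. Then $f$ is $C^\infty$-structurally stable. The last assumption holds in each of the following cases:
\begin{itemize}
\item[(a)] $H$ is finite;
\item[(b)] every $f^n$ is transverse to every $W^s$, and the trees of the diagrams $f^{-n}(W^s)\to\dots\to W^s$ are infinitesimally stable.
\end{itemize}
\end{coro}

\begin{proof}
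The $H$-preorbits lie in $H$, and trees rooted in $\Omega$ have no singular vertex. Hence (v) is void and (iv) reduces to the assumption. In case (a), $T_zW^s=T_zM$. In case (b), $\T_n(z)$ is an unfolding of the restricted tree, whose parameters are equations of $W^s$. The proof of Lemma \ref{open}(1) below gives an invariant field over each parameter direction.
\end{proof}

Case (b) is the situation handled by the proof in \cite{B12}. The statement there (we refer to the arXiv version) requires only the transversality in (b), and its \S4.4 deduces infinitesimal stability along the leaves from that of $f$. This deduction fails, and so does the statement.

\begin{exem}
Let $f_0$ be the standard DA diffeomorphism of the $2$-torus, whose stable manifolds lie on the lines of an irrational linear foliation. Take a small wandering square $B$ in which these lines are $y=\mathrm{const}$. Put
\[\phi(x,y)=(x-\beta(y)\alpha(x),y),\]
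where $\alpha$ and $\beta$ have compact support, and $\alpha'$ and $\beta$ have unique non-degenerate maxima, equal to $1$ and $1+\epsilon$. For small $\epsilon$, the singular set of $\phi$ is a circle of folds with two cusps, and $\phi$ is injective on it. So $\phi$ is an infinitesimally stable map.

Let $f=f_0\circ\phi$. It is attractor-repellor, its singular orbits avoid $\Omega$, and its iterates are transverse to the stable manifolds. It is infinitesimally stable on the complement of $\Omega$: one solves the equation on $B$ and propagates the solution along orbits. Thus the hypotheses of \cite{B12} hold.

Now conjugate $\phi$ by a small vertical translation. Some cusp is attracted by a periodic orbit for a countable dense set of translations, and for no others. This property is topological, since the cusps are the points at which the map is open but not locally injective. Hence $f$ is not structurally stable.
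\end{exem}

\section{Proof of the main result}
We follow the homotopy method of Thom and Levine \cite{GG}, as \cite{B12} does, but with a vector field which is only continuous. The proof has two parts.

The first part solves $L\sigma=\zeta$ on trees with bounds independent of the depth. The induction over basic pieces goes back to \cite{Robbin,Robinson}. For maps without singularities, such bounds, and the averaging which turns them into a global solution, appear in \cite{Ti}. Here we must keep the bounds while preimages collide.

The second part shows that a generic solution has unique integral curves, in the spirit of Orlicz's theorem on differential equations \cite{Orlicz}.

\subsection{Deformations and admissible fields}
A \emph{deformation} of $f$ is a smooth map $F(x,t)=(f_t(x),t)$ with $f_0=f$. We identify $x$ with $(x,0)$, and say that $(x,t)$ lies in a subset of $M$ when $x$ does. Trees, fields and $L$ are defined for $F$ as they were for $f$.

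A vector field has \emph{speed $c$} if its $t$-component is the constant $c$, and is \emph{vertical} if $c=0$. Unless a speed is specified, fields and right-hand sides $\zeta$ are vertical. This applies in particular to infinitesimal stability for $F$. We write $|\sigma|$ and $|\zeta|$ for the largest norm of the values at the vertices. No derivative is involved.

\begin{defi}
For $c\in\{0,1\}$, let $\Z_c$ be the set of continuous vector fields $Z$ whose values on each tree of $F$ are those of an invariant field of speed $c$.
\end{defi}

Such a field satisfies $TF\circ Z=Z\circ F$.

\subsection{Result on trees}
\begin{thm}\label{trees}
Let $f$ satisfy (i)--(v) and let $F$ be a deformation of $f$. There are $\delta,C>0$ and an open set $G\supset S$ such that for $|t|\le\delta$:
\begin{enumerate}
\item $f_t$ satisfies (i)--(v), and its non-wandering set avoids $\overline G$;
\item every tree of $F$ at time $t$ is infinitesimally stable. If the germs of $\zeta$ are zero at the vertices lying in $G$, then $L\sigma=\zeta$ has a solution with $|\sigma|\le C|\zeta|$.
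\end{enumerate}
\end{thm}

\subsection{Result on integral curves}
Replace $f_t$ by $f_{\delta\sin t}$, so that $F$ acts on the closed manifold $\tilde M=M\times\R/2\pi\mathbb Z$. The values of the invariant fields of speed $c$ on a tree form a finite-dimensional affine space. Hence $\Z_c$ is complete for the uniform norm.

\begin{thm}\label{generic}
For $\delta$ small, $\Z_1$ is non-empty, and a Baire generic element of $\Z_1$ has a unique integral curve through every point.
\end{thm}

These two theorems are proved in Sections \ref{sectrees} and \ref{secgeneric}.

\subsection{Deduction of the main theorem}
\begin{proof}[Proof of Theorem \ref{main}]
Otherwise there are $\epsilon>0$ and maps $f'_k\to f$, each of which violates (i)--(v) or has no conjugacy with $f$ that is $\epsilon$-close to the identity. We put them on a smooth curve, as in the special curve lemma of \cite{KM}. Write $f'_k=\exp_f\xi_k$, and extract a subsequence with $\|\xi_k\|_{C^k}\le2^{-k^2}$. Let $\beta$ be smooth, supported in $(3/4,3/2)$, with $\beta(1)=1$. Then
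\[f_t=\exp_f\Big(\sum_k\beta(2^kt)\,\xi_k\Big)\]
is a deformation which passes through $f'_k$ at $t=2^{-k}$.

By Theorem \ref{trees}, $f'_k$ satisfies (i)--(v) for large $k$. The field given by Theorem \ref{generic} generates a continuous flow on $\tilde M$ which commutes with $F$. Its time $t$ map conjugates $f$ to $f_{\delta\sin t}$, and tends to the identity as $t\to0$. This is a contradiction.
\end{proof}

\section{Uniform solvability on trees}\label{sectrees}

\subsection{Three lemmas on germs}
We write $\E_q$ for the ring of smooth germs at $q$ and $\m_q$ for its maximal ideal. An infinitesimally stable germ between manifolds of equal dimension is finite, that is, its local algebra has finite dimension \cite{Wall}. Finiteness is an open condition, so we may assume that all germs of $F$ are finite. Then fibres are finite and regular points are dense. By Malgrange's preparation theorem \cite{GG}, the source and the target of $L$ are finite modules over the ring $\E_q$ of the root. The operator $L$ is $\E_q$-linear.

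An invariant field is determined by its germ at the root, which we call \emph{liftable}. Its values are determined by its value at the root. Indeed, if that value is zero, the flows preserve the finite fibres and so fix every vertex.

Subtrees are understood to contain the root. If $q$ is close to the root of a subtree, the vertices over $q$ which are close to those of the subtree form its \emph{continuation} at $q$.

\begin{lem}\label{open}
Let $\T$ be a subtree with root $q_0=(z,t_0)$.
\begin{enumerate}
\item $\T$ is infinitesimally stable for $F$ if and only if it is so for $f_{t_0}$. It then carries an invariant field of speed $1$, and every invariant field of $f_{t_0}$ extends to a vertical invariant field of $F$.
\item If $\T$ is infinitesimally stable, so are its continuations near $q_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $Q$ is the cokernel of $L$ for $F$, the cokernel for $f_{t_0}$ is $Q/(t-t_0)Q$. Nakayama's lemma gives the equivalence. If $L\sigma=L\partial_t$ with $\sigma$ vertical, then $\partial_t-\sigma$ is invariant. If $\sigma$ extends an invariant field of $f_{t_0}$, then $L\sigma=(t-t_0)L\sigma'$ for some $\sigma'$, and $\sigma-(t-t_0)\sigma'$ is invariant.

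(2) Let $(e_j)$ generate the ring of a vertex $p$ over $\E_{q_0}$. The constant $1$ and the products of the $e_j$ with the coordinate functions are combinations of the $e_j$, and these identities hold on a neighbourhood of $p$. For $q$ near $q_0$, consider $\bigoplus\E_{p'}/\m_q\E_{p'}$, where $p'$ runs over the vertices over $q$ near $p$. The span of the $e_j$ contains the polynomials, so it is the whole of this finite-dimensional algebra. By Nakayama's lemma, a finite set of generators of the target of $L$ at $q_0$ therefore still generates at $q$. Each generator is in the image of $L$ on a neighbourhood.
\end{proof}

\begin{lem}\label{product}
Let $\xi_1,\dots,\xi_r$ be liftable germs with independent values at the root, all vertical except that $\xi_1$ may have speed $1$. There are coordinates $(s,y)$ at the root and $(s,y_p)$ at the other vertices, with $s\in\R^r$, in which $F$ has the form $(s,y_p)\mapsto(s,h_p(y_p))$. The fields $\partial/\partial s_i$ have the same speeds as the $\xi_i$, and the same values at the root. In particular, every germ tangent to the \emph{plaques} $y=\mathrm{const}$ is liftable.
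\end{lem}

\begin{proof}
Take a transversal to the $\xi_i$ at the root. The iterates of $F$ are transverse to it, and its preimages are transversals to the lifts of the $\xi_i$. At each vertex, parametrize a neighbourhood by applying to the transversal the successive flows of these lifts, for times $s_1,\dots,s_r$.
\end{proof}

Let now $p_1,\dots,p_m$ be distinct preimages of $q$. Let $u_i\in\E_{p_i}$ have non-zero vertical differential, and suppose that $(u_i,F)$ is an immersion. Let $P_i(u,\cdot)=0$ be a regular equation of its image. We write $P_i'$ for the derivative in $u$, and $dP_i$ for the differential in the other variables. For a vertical germ $\eta$ at $q$, put
\[\Pi\eta=(dP_i(\eta))_i\in\mathcal A:=\bigoplus_i\E_{p_i}.\]

\begin{lem}\label{morin}
\begin{enumerate}
\item Suppose that the tree $\{q,p_1,\dots,p_m\}$ is infinitesimally stable, and that $\sigma\mapsto(du_i(\sigma(p_i)))_i$ sends its invariant fields onto $\R^m$. Then $\Pi$ is onto.
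\item Suppose that $\Pi$ is onto. Let $v$ be a vertical vector at $q$ and let $a_i\in\E_{p_i}$. There is an invariant field with $\sigma(q)=v$ and $du_i(\sigma_{p_i})=a_i$ for all $i$ if and only if
\[dP_i(v)+a_i(p_i)P_i'\in\m_q\E_{p_i}\quad\text{for all }i.\]
\end{enumerate}
\end{lem}

\begin{proof}
Invariant fields correspond to the solutions of $\Pi\eta+(P_i'a_i)_i=0$, through $\eta=\sigma_q$ and $a_i=du_i(\sigma_{p_i})$. We have $\E_{p_i}/\m_q\E_{p_i}=\R[u]/(u-r_i)^{k_i}$, where $r_i=u_i(p_i)$ and $k_i$ is the order of $P_i(\cdot,q)$ at $r_i$. Hence $P_i'a\equiv a(p_i)P_i'$ modulo $\m_q$, for every germ $a$.

This gives the necessity in (2). For the converse, extend $v$ to a germ $\eta$. Then $\Pi\eta+(P_i'a_i)_i$ lies in $\m_q\mathcal A$, so it equals $\Pi\eta'$ for some $\eta'$ with $\eta'(q)=0$. The germ $\eta-\eta'$ is a solution.

For (1), every field satisfies
\[dP_i((L\sigma)_{p_i})=(\Pi\sigma_q)_i+P_i'\,du_i(\sigma_{p_i}).\]
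Since $du_i$ is non-zero on vertical vectors, so is $dP_i$. By infinitesimal stability, the left-hand sides therefore run over $\mathcal A$. So $\mathcal A/\m_q\mathcal A$ is spanned by the image of $\Pi$ and the $m$ elements $P_i'$. The second assumption puts these elements in the image of $\Pi$, modulo $\m_q$. We conclude by Nakayama's lemma.
\end{proof}

\subsection{Consequences of transversality}
We use the following facts on maps satisfying (i) and (ii), due to Przytycki \cite{P76,P77}; see also \cite{B17,IPR12}. The set $\Omega$ is a finite union of locally maximal basic pieces. Every orbit ends on a local stable manifold, and every preorbit tends to a piece. A \emph{cycle} is a closed chain of pieces, possibly of length one, joined by full orbits not contained in $\Omega$. If there is no cycle, there is a filtration adapted to the order on the pieces. Moreover every $C^1$-close map then satisfies (i) and (ii), with pieces close to those of $f$.

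For $X\subset F^{-1}(q)$, let $\T_n(X)\subset\T_n(q)$ consist of $q$, $X$ and the vertices above $X$. Consider the vertical vectors $v$ at $q$ which, for every $n$, are the value of a germ liftable to $\T_n(X)$. Such a vector determines a value at every vertex. Let $\|v\|_X$ be the supremum of the norms of these values, and put
\[A(X)=\{v:\|v\|_X<\infty\}.\]
We write $A(p)$ for $A(\{p\})$. When $X=F^{-1}(q)$, we write $V_q$ for the space of all the vectors considered, $U_q$ for $A(X)$, and $\|v\|_q$ for $\|v\|_X$. The space $V_q$ is the whole vertical space if and only if no iterated preimage of $q$ is singular. By Lemma \ref{open}, these spaces can be computed with $f_t$ in place of $F$ when $f_t$ satisfies (iii).

A point is \emph{free} if it has no $H$-preorbit, and it and all its iterated preimages are regular. Subspaces $A_i$ of a vector space $V$ are in \emph{general position} if $V\to\prod V/A_i$ is onto.

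\begin{lem}\label{transv}
Suppose that $f$ satisfies (i)--(iv).
\begin{enumerate}
\item There is no cycle. There is an open set $O\supset R$ on which $f$ expands, with $f^{-1}(\overline O)\subset O$ and $\overline O\cap(S\cup H)=\emptyset$. The points of $f^{-1}(H)\setminus H$ and of $R$ are free.
\item Every $z$ has at most $d$ $H$-preorbits. For large $n$, every point of $f^{-n}(z)$ is free or is the $n$-th term of one of them. If there is none, then $f^{-n}(z)\subset O$ for large $n$.
\item We have $\codim U_z=\codim V_z+\sum_jd_j$, where the $d_j$ are the stable dimensions of the pieces to which these preorbits tend. If $z$ lies on a local stable manifold, then $U_z$ is transverse to it.
\item Given germs $\zeta_x$ at the points $x\in f^{-1}(z)$, there is a solution of $L\sigma=\zeta$ on $\T_1(z)$ such that each $\sigma_x$ is liftable to every depth and $\sigma(x)\in U_x$. The spaces $A(x)$, $x\in f^{-1}(z)$, are in general position.
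\end{enumerate}
\end{lem}

\begin{proof}
If $z$ lies on a local stable manifold $W^s$, counting dimensions in (iv) gives
\[\codim V_z+\sum_jd_j\le\dim W^s.\]
This bounds the number of $H$-preorbits. For $z\in\Omega$ it gives the last assertion of (1).

It also shows that the stable dimension does not decrease along a full orbit joining two pieces. If this dimension is constant, the orbit is regular, and by (iv) its stable and unstable spaces are complementary. So a cycle would give a hyperbolic chain transitive set of orbits. By shadowing, this set would lie in the closure of the periodic points, which is absurd.

No orbit goes from $H$ to $R$. By the filtration, $\bigcup_nf^{-n}(R)$ is therefore compact. It is completely invariant and regular, and its points are eventually sent into $R$. So it is expanding, and we take for $O$ a small neighbourhood of it in an adapted metric. This proves (1).

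The last assertion of (2) is K\"onig's lemma. It shows that free points form an open set. The non-free vertices over $z$ form a tree whose infinite paths are the $H$-preorbits. By (1) this tree does not branch far along these paths. Another use of K\"onig's lemma gives (2).

Hence, for large $n$, $U_z$ consists of the values at $z$ of the invariant fields on $\T_n(z)$ with $\sigma(x_n^j)\in E^u(x_n^j)$ for all $j$. By (iv), applied to an iterate of $z$, the classes of the $\sigma(x^j_n)$ modulo $E^u$ can be prescribed. Together with (iv) at $z$ when $z\in W^s$, this gives (3).

For (4), extend $\zeta$ by zero to $\T_n(z)$ and solve by (iii). Then add an invariant field so that $\sigma(x_n^j)\in E^u(x_n^j)$ for all $j$. If $\zeta_x=v_x\circ f$ for germs $v_x$ at $z$, we obtain $\sigma(z)-v_x(z)\in A(x)$ for every $x$. This is general position.
\end{proof}

We shall use freeness in the following form, which follows from the expansion on $O$.
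\begin{itemize}
\item[(F)] Let $p\in M\times\R$ be close to a given free point. Then a germ at $F(p)$ and a right-hand side $\zeta$ on $\T_n(\{p\})$ determine a unique solution, and $|\sigma|\le C(|\sigma(F(p))|+|\zeta|)$ with $C$ independent of $p$ and $n$.
\end{itemize}

From now on $f$ satisfies (i)--(v). A singular point $x$ is \emph{simple} if $U_x$ is a hyperplane complementary to $\ker T_xf$. By (v), every singular point with an $H$-preorbit is simple.

Let $x$ be simple, and let $u$ be a function on $M$ with $u(x)=0$ and $\ker d_xu=U_x$. By the preparation theorem, the image of $(u,F)$ near $x$ has an equation $P_q(u)=0$. Here $P_q$ is a monic polynomial of some degree $k$, smooth in $q$, and $P_{f(x)}=u^k$. Apply Lemma \ref{transv}(4) to $\zeta_x=Tf\circ w$, for a germ $w$ with $w(x)\notin U_x$. It gives an invariant field $(\sigma_{f(x)},\sigma_x+w)$ whose value at $x$ is not in $U_x$. By Lemma \ref{morin}(1), $\Pi$ is onto. This means that $q\mapsto P_q$ is a submersion along $M$.

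For $q$ near $f(x)$, the preimages $p_1,\dots,p_m$ of $q$ near $x$ correspond to the distinct real roots $r_i$ of $P_q$. Let $k_i$ be their multiplicities. By the Chinese remainder theorem and Nakayama's lemma, $\Pi$ is onto at $q$ too. So by Lemma \ref{morin}(2), there is an invariant field on $\{q,p_1,\dots,p_m\}$ with $\sigma(q)=v$ and $du(\sigma(p_i))=c_i$ if and only if
\begin{equation}\label{roots}
dP(v)\equiv-\sum_ik_ic_i\frac{P_q}{u-r_i}\quad\text{modulo }\prod_i(u-r_i)^{k_i}.
\end{equation}
The same computation shows that \eqref{roots} is necessary for fields of speed $1$. The right-hand side stays bounded when roots collide, and this is the reason for (v).

\subsection{The uniform estimate}
\begin{prop}\label{uniform}
Let $G$ be an open set containing $S$ and every orbit segment which goes from a singular point to a non-simple singular point. Let $z\in M$ and $X\subset f^{-1}(z)$, and denote by $X_q$ the continuation of $X$. There is $C$ such that for all $q$ near $(z,0)$:
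\begin{itemize}
\item[(a)] $A(X_q)$ contains a subspace $E_q$ on which $\|v\|_{X_q}\le C|v|$, with $E_z=A(X)$ and $E_q\to E_z$ as $q\to z$;
\item[(b)] every $\T_n(X_q)$ is infinitesimally stable. If the germs of $\zeta$ are zero at the vertices lying in $G$, there is a solution with $|\sigma|\le C|\zeta|$.
\end{itemize}
Moreover $A(X)=\bigcap_{x\in X}A(x)$.
\end{prop}

\begin{proof}
Call $X$ \emph{good} if (a) and (b) hold. The \emph{branch at $x$} is good if $\{x\}$ is good. The \emph{point $z$} is good if $f^{-1}(z)$ is good.

\medskip\noindent\emph{Step 1. If the branches at the points of $X$ are good, then $X$ is good.}
Their subspaces $E_q^x$ are uniformly in general position, by Lemma \ref{transv}(4). Fix $q$ and $n$. Extend each $E_q^x$ to a germ of vector bundle $B^x$, spanned by germs liftable to depth $n$ on the continuation of that branch. The intersection of the $B^x$ is a bundle whose sections lift to $\T_n(X_q)$. Hence $E_q=\bigcap_xE_q^x$ satisfies (a), and $A(X)=\bigcap_xA(x)$.

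For (b), take solutions $\sigma^x$ on the branches. By general position there is a germ $\eta$ at $q$ such that each $\eta-\sigma^x_q$ is a section of $B^x$, with $|\eta(q)|\le C\max_x|\sigma^x(q)|$. Add the lift of $\eta-\sigma^x_q$ to $\sigma^x$.

\medskip\noindent\emph{Step 2. If $x$ is free, or singular and not simple, the branch at $x$ is good.}
The first case is (F). In the second, $x$ has no $H$-preorbit, so $f^{-n}(x)\subset O$ for some $n$. Lemma \ref{open} and (F) give infinitesimal stability. Germs liftable to $\T_{n+1}(\{x\})$, whose values form a basis of $A(x)$, span subspaces $E_q$ as in (a).

The vertices which lie between a singular vertex and $x$, ends included, belong to $G$. For the estimate in (b), we take $\sigma=0$ at the root and on the continuation of these vertices. All the other vertices are close to free points, and (F) applies.

\medskip\noindent\emph{Step 3. If $x$ is a good point which is regular or simple, the branch at $x$ is good.}
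The regular case is clear. Let $x$ be simple, with $u$, $P$ and $p_i$ as above. By (a) at $x$, we have hyperplanes $E_{p_i}=\ker\omega_i$, where $\omega_i=du+o(1)$ as $q\to f(x)$. Let $\rho$ be a smooth right inverse of $dP$ on vertical vectors. For $c\in\R^m$ and vertical $e\in\ker dP$, put
\[v(c,e)=e-\rho\Big(\sum_ik_ic_i\frac{P_q}{u-r_i}\Big).\]
By \eqref{roots}, this is the value at $q$ of an invariant field whose value $v_i$ at $p_i$ satisfies $du(v_i)=c_i$. Since $(u,F)$ is an immersion, $|v_i|\le C(|c|+|e|)$. Therefore
\begin{equation}\label{near}
\omega_i(v_i)=c_i+o(|c|+|e|).
\end{equation}
So for any $e$, the numbers $\omega_i(v_i)$ can be prescribed by a unique choice of $c$, with uniform bounds.

Fix $n$. Lemma \ref{product} gives a germ $u_i$ at $p_i$, with vertical differential $\omega_i$ there, such that every vertical germ annihilated by $du_i$ lifts to $\T_n(p_i)$. By Lemma \ref{open}(2) and \eqref{near}, both parts of Lemma \ref{morin} apply to these $u_i$. We obtain the following.
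\begin{itemize}
\item[(M)] An invariant field on $\{q,p_1,\dots,p_m\}$ can be modified, without changing its values, so that the $du_i(\sigma_{p_i})$ become any germs with the same values at the $p_i$. In particular, if $\sigma(p_i)\in E_{p_i}$ for all $i$, then $\sigma(q)\in A(X_q)$ and $\|\sigma(q)\|_{X_q}\le C|\sigma|$.
\end{itemize}
Let $E_q$ be the space of those $v(c,e)$ for which all the $\omega_i(v_i)$ vanish. By \eqref{near} it tends to the vertical kernel of $dP$ at $f(x)$, which is $A(x)$ by \eqref{roots} and (M). This proves (a).

For (b), solve the equation on each $\T_n(p_i)$, with root germ $\sigma^i$. Solve it separately on $\{q,p_1,\dots,p_m\}$, taking the zero solution if $\zeta$ is zero there; note that $p_i\in G$. By \eqref{near} and (M), we can add to this last solution $\sigma$ an invariant field so that $du_i(\sigma_{p_i}-\sigma^i)=0$. Then $\sigma_{p_i}-\sigma^i$ is liftable, with value in $E_{p_i}$, and we add its lift above $p_i$. When $\zeta$ is zero on $G$, all the values are $O(|\zeta|)$.

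\medskip\noindent\emph{Step 4. Passage near a basic piece $\Lambda\subset H$.}
Let $N$ be a small compact neighbourhood of $\Lambda$, carrying stable and unstable cone fields. Let $g$ be the inverse branch of $F$ over $N$ which preserves $\Lambda$. By Lemma \ref{transv}(1), (F) holds uniformly at all the other preimages of points of $N$. We call them \emph{side preimages}. Suppose that the points of $W^s(\Lambda)\setminus\Lambda$ are good. We show that every $z$ whose $g$-orbit stays in $\inte N$ is good. Note that $U_z=E^u(z)$.

For $q$ near $z$, put $q^j=g^j(q)$, and let $l$ be the first index with $q^l\notin N$. Suppose first that $l$ is finite. As $q\to z$, we have $l\to\infty$, and $q^l$ accumulates only on a compact subset $D$ of the local stable set of $\Lambda$, disjoint from $\Lambda$. Cover $D$ by finitely many neighbourhoods given by goodness, and use Lemma \ref{transv}(3). We find that (b) holds at $q^l$ with a uniform constant. We also find a subspace $E'\subset U_{q^l}$, uniformly complementary to the stable direction, on which $\|v\|_{q^l}\le C|v|$.

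After a bounded number of iterates, $E'$ enters the unstable cones. So its images, together with the preimages of a subspace in the stable cone at $q$, form a hyperbolic splitting along $q^l,\dots,q^0$ with uniform constants. Moreover $E_q:=TF^l(E')$ tends to $E^u(z)$. With (F) at the side preimages, this proves (a).

For (b), extend $\zeta$ by zero so that $n>l$, and solve above $q^l$. Solve the recurrence $v_{j-1}=TF(v_j)+\zeta(q^j)$ by summing the stable components forward, starting from that of $\sigma(q^l)$, and the unstable components backward from $q^0$. Then $v_l-\sigma(q^l)\in E'$, and the $v_j$ are $O(|\zeta|+|\sigma(q^l)|)$. Add to $\sigma$ an invariant field with value $v_l-\sigma(q^l)$ at $q^l$. The equation now determines the germs at $q^{l-1},\dots,q^0$, and (F) those at and above the side preimages, with the required bound.

If $l=\infty$, there is no singular vertex. We argue in the same way with the unstable spaces of the preorbit $(q^j)$, starting from $\sigma=0$ at $q^n$.

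\medskip\noindent\emph{Conclusion.}
Suppose that Step 4 has been carried out for all the pieces to which the $H$-preorbits of $z$ tend. By Lemma \ref{transv}(2), the branches at the points of $f^{-n}(z)$ are good for large $n$. Steps 1--3 then let us descend to $z$. As there is no cycle, the preorbits of a point of $W^s(\Lambda)\setminus\Lambda$ tend to pieces which strictly precede $\Lambda$. We conclude by induction on the pieces.
\end{proof}

\subsection{Proof of Theorem \ref{trees}}
The orbit segments in Proposition \ref{uniform} have bounded length. Otherwise there are non-simple singular points $x_k\to x$ which have singular preimages of arbitrarily large depth. By Lemma \ref{transv}(2), $x$ has an $H$-preorbit, so it is simple. By the proposition with $G=M$, the space $U_{x_k}$ contains a hyperplane complementary to the kernel. It is not the whole space, since $x_k$ has a singular iterated preimage. So $x_k$ is simple, a contradiction.

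The segments therefore lie in a compact set $\bigcup_{j\le n}f^{-j}(S)$, which avoids $\Omega$. We choose $G$ with $\overline G\cap\Omega=\emptyset$. The proposition and compactness give assertion 2, hence (iii) for $f_t$. Przytycki's theorem gives (i), (ii) and the statement on $\overline G$.

We check (iv) for $f_t$. Replacing $z$ by an iterate and taking $n$ large, we may assume that $z$ and the $x^j_{n+1}$ are not in $G$. Let $v_0,v_1,\dots,v_m$ be vectors at $z,x_n^1,\dots,x_n^m$. On $\T_{n+2k}(f_t^k(z))$, take $\zeta$ with value $-Tf_t(v_0)$ at $z$, value $v_j$ at $x_{n+1}^j$, and zero germs elsewhere. There is a solution $\sigma^k$ whose values are bounded independently of $k$. It is invariant on $\T_n(z)$. The first $k$ forward iterates of $\sigma^k(z)-v_0$ are bounded, and so are the first $k$ backward iterates of $\sigma^k(x_n^j)-v_j$. A limit of these values belongs to an invariant field with $\sigma(z)-v_0\in T_zW^s$ and $\sigma(x_n^j)-v_j\in E^u(x_n^j)$.

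Finally, suppose that (v) fails for $f_{t_k}$ at $x_k\to x$, with $t_k\to0$. By Lemma \ref{transv}(2), $x$ has an $H$-preorbit, so it is simple. By (a), $U_{(x_k,t_k)}$ contains a hyperplane complementary to the kernel. Lemma \ref{transv}(3) applies to $f_{t_k}$. It shows that there is exactly one $H$-preorbit, that its stable dimension is one, and that no iterated preimage is singular. The hyperplane is then its unstable space, and (v) holds at $x_k$. \qed

\section{Generic admissible fields are uniquely integrable}\label{secgeneric}
We prove Theorem \ref{generic}. Every $f_t$ now satisfies (i)--(v), so Section \ref{sectrees} applies at every time.

\subsection{From trees to global fields}
\begin{lem}\label{average}
The space $\Z_1$ is non-empty. Every smooth field $W$ of speed $c$ with $LW=0$ over $G$ is within distance $4C\|LW\|$ of $\Z_c$.
\end{lem}

\begin{proof}
Let $\chi:M\to[0,1]$ be smooth and equal to $1$ on $G$, with support disjoint from all the non-wandering sets. By compactness, no orbit stays in this support for more than $n_0$ consecutive steps. Hence
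\[\tau=\sum_{k\ge0}\prod_{j=0}^k\chi\circ F^j\]
is smooth, $0\le\tau\le n_0$, and $\tau=1+\tau\circ F$ over $G$.

Let $\psi$ be the convolution of $\frac1m1_{[1,m+1]}$ with a fixed non-negative bump of integral $1$, supported in $(-1,1)$. Put $\theta_k=\psi(k-\tau)$ and $n=m+n_0+2$. Then $\sum_{k=0}^n\theta_k=1$ and $\theta_0=\theta_n=0$. The sum $\sum_k|\theta_k\circ F-\theta_{k+1}|$ is $O(1/m)$ and vanishes over $G$.

Let $Y$ be a smooth vertical field along $F$. Solve $L\sigma=Y$ on each $\T_n(q)$, and glue the solutions with a partition of unity in the root. We obtain smooth fields $X_0,\dots,X_n$ on $\tilde M$ such that $X_k\circ F-TF\circ X_{k+1}=Y$. If $Y=0$ over $G$, we can ensure $\|X_k\|\le2C\|Y\|$. The field $X=\sum\theta_kX_k$ satisfies
\begin{equation}\label{error}
LX-Y=\sum_k(\theta_k\circ F-\theta_{k+1})\,X_k\circ F.
\end{equation}
Taking $Y=L\partial_t$ gives a field $W=\partial_t-X$ of speed $1$ with $LW=0$ over $G$. So it suffices to prove the second assertion.

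Take $Y=LW$ and $m$ large. Then $L(W-X)$ vanishes over $G$ and has norm at most $\|LW\|/2$. By iteration we get fields $W_j\to Z$, with $\|Z-W\|\le4C\|LW\|$ and $LW_j\to0$. On any tree, Theorem \ref{trees} corrects $W_j$ to an invariant field, changing its values by at most $C\|LW_j\|$. Hence $Z\in\Z_c$.
\end{proof}

\subsection{A criterion for genericity}
Let $N$ be the union of the neighbourhoods of Step 4, with inverse branch $g$. We take $\delta$ so small that their properties hold for all $t$. Let $\W\subset\tilde M$ be the compact set of points whose forward orbit stays in $N$. The map $F$ is injective on $\W$, and the stable spaces $E^s_q$ are continuous on it. A \emph{base point} is a wandering point whose forward orbit stays in $\inte N$. Every orbit contains a base point or a non-wandering point. For $q\in\W$ we put $K_q=U_q\cap E^s_q$.

Curves are always parametrized by the coordinate $t$. Let $\gamma_1,\gamma_2$ be integral curves of $Z\in\Z_1$ through $q$ at time $t_1$. Their \emph{limit secants} are the limits, as $t\to t_1$, of the unit vectors in the direction of $\gamma_1(t)-\gamma_2(t)$, in a chart. If there is none, the curves agree near $t_1$.

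Images of integral curves, and their lifts through regular points, are integral curves. So they move at uniformly bounded speed, and the orbits of $\gamma_1(t)$ and $\gamma_2(t)$ are uniformly close to that of $q$. The stable and unstable manifold theorems give the following.
\begin{itemize}
\item[(S)] If the forward orbit of $q$ stays in $\inte N$, so do those of the $\gamma_i(t)$ for $t$ near $t_1$, and the limit secants lie in $E^s_q$. The same holds with $g$-orbits and $E^u$.
\end{itemize}
This proves local uniqueness on the continuation of $H$. On that of $R$ it follows from expansion.

\begin{lem}\label{criterion}
Let $\Gamma\subset\W$ be compact and contained in a small neighbourhood of a base point. Let $\mathcal C$ be a set of Lipschitz curves in $\Gamma$, or of pairs of such curves, defined on compact intervals and closed under uniform limits. Suppose that for all $Z\in\Z_1$ and $\eta>0$ there is a continuous function $\ell\ge0$ on $T\tilde M_{|\Gamma}$, convex on the fibres, such that:
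\begin{itemize}
\item[($\alpha$)] for every $q\in\Gamma$, some $w\in K_q$ satisfies $\|w\|_q\le\eta$ and $\ell(Z(q)+w)=0$;
\item[($\beta$)] no element of $\mathcal C$ consists of curves with $\ell(\dot\gamma)=0$ almost everywhere.
\end{itemize}
Then for an open dense set of $Z\in\Z_1$, no element of $\mathcal C$ consists of integral curves of $Z$.
\end{lem}

\begin{proof}
Openness follows from Ascoli's theorem. For density, fix $Z$, $\eta$ and $\ell$. It suffices to find, for every $\epsilon>0$, a field $W\in\Z_0$ with $\|W\|\le C\eta$ and $\ell(Z+W)<\epsilon$ on $\Gamma$, where $C$ is a fixed constant. Indeed, suppose that all these fields $Z+W$ had integral curves in $\mathcal C$. As $\epsilon\to0$, a subsequence would converge uniformly, with weakly convergent velocities. By convexity, the limit would contradict ($\beta$).

The sets $F^j(\W)$ shrink to the continuation of $H$, and a base point is not periodic. Since $F$ is injective on $\W$, the sets $F^j(\Gamma)$ are pairwise disjoint when the neighbourhood is small.

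Fix a large $m$. For $q\in\Gamma$, the vector $w$ is the value at $q$ of an invariant field on $\T_{2m}(F^m(q))$. All its values are $O(\eta)$: above $q$ by definition, along the forward orbit because $w\in E^s_q$, and elsewhere by (F). Glue these fields with a partition of unity along $F^m(\Gamma)$, with very small supports. We obtain smooth fields $W_0,\dots,W_{2m}$ of size $O(\eta)$, with disjoint supports, such that $W_k\circ F=TF\circ W_{k+1}$. Only $W_m$ is non-zero on $\Gamma$, and $\ell(Z+W_m)<\epsilon/2$ there by convexity.

Let $\psi$ be a bump supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. Put
\[W'=\sum_k\psi\Big(\frac{k-m-\tau}m\Big)W_k.\]
Then $W'=W_m$ on $\Gamma$. As in \eqref{error}, $LW'$ vanishes over $G$, and it is $O(\eta/m)$ because the supports are disjoint. For large $m$, Lemma \ref{average} gives $W$.
\end{proof}

Consider a finite subtree with root $q\in\W$ and with regular vertices. The preimages of its vertices which do not belong to it form a \emph{cut}. We transport the spaces $A(p)$, for $p$ in the cut, to $q$ along the subtree. Lemma \ref{transv}(3),(4) and the last assertion of Proposition \ref{uniform} give, by induction on the subtree:
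\begin{itemize}
\item[(C)] the spaces $A(p)$ of a cut and $E^s_q$ are in general position, and $U_q=\bigcap_pA(p)$.
\end{itemize}

A singular point $p_0$ is \emph{last} if its further iterates are regular. Choose $n$ such that $q_0=F^n(p_0)$ is a base point, and identify neighbourhoods of $F(p_0)$ and $q_0$ through $F^{n-1}$. Let $X_q$ be the continuation of $\{p_0\}$, and let $E_q$ be any subspaces satisfying (a) for it.

\begin{lem}\label{transfer}
For $q\in\W$ near $q_0$ and $w_1\in A(X_q)$, there is $e\in E_q$ such that $w=w_1+e$ lies in $K_q$ and $\|w\|_q+|e|\le C\|w_1\|_{X_q}$.
\end{lem}

\begin{proof}
Take the cut of the subtree $\{F(p_0),\dots,q_0\}$. Let $B_q$ be the intersection of $E^s_q$ with the subspaces given by (a) for the points of the cut other than $p_0$. By (C), $E_q$ and $B_q$ are uniformly transverse. Choose $e\in E_q$, of size $O(|w_1|)$, with $w_1+e\in B_q$, and apply (C) at $q$.
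\end{proof}

\subsection{Generic fields preserve the singular strata}
For a monic complex polynomial $P$ with roots $r_1,\dots,r_k$, repeated with multiplicity, put
\[\mathfrak h_b(P)=\Big\{-\sum_jc_j\frac P{u-r_j}:\ c_j\in[-b,b]\Big\}.\]
This compact convex set depends continuously on $P$. Recall that the roots of a continuous path of monic polynomials can be labelled continuously.

\begin{lem}\label{horizontal}
Let $(P_t)$ be a Lipschitz path with $\dot P_t\in\mathfrak h_b(P_t)$ almost everywhere. Then every continuous root $r(t)$ is $b$-Lipschitz and has constant imaginary part.
\end{lem}

\begin{proof}
We argue by induction on the degree. The mean $\mu$ of the roots satisfies $\dot\mu\in[-b,b]$. Let $J$ be the open set of times at which the roots are not all equal. On $J$, $P_t$ is locally a product of two coprime Lipschitz factors. By uniqueness of the partial fractions of $\dot P/P$, both satisfy the hypothesis. So the conclusion holds on each component of $J$. Outside $J$ we have $r=\mu$. Given two times, cut the interval between them at its first and last points outside $J$, and add the three estimates.
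\end{proof}

\begin{prop}\label{strata}
A generic $Z\in\Z_1$ has the following property. Let $p$ be a last singular point, let $q=F^n(p)$ be a base point, and let $\gamma$ be an integral curve through $q$ at time $t_1$. For $t$ near $t_1$, the point $p$ has a unique continuation $p(t)$ over $\gamma(t)$, as does any given vertex above $p$, and $\dim A(p(t))=\dim A(p)$. Moreover the limit secants of two such curves lie in $A(p)$.
\end{prop}

\begin{proof}
We sort the points $p$ into countably many classes, according to $n$, to $\dim A(p)$, and to the existence of an $H$-preorbit. By Lindel\"of's theorem, it suffices to treat the points of a class which are close to a given point $p_0$ of this class. Let $q_0=F^n(p_0)$ and $\Gamma=\W\cap B$, where $B$ is a small closed box around $q_0$.

\medskip\noindent\emph{Case 1: there is no $H$-preorbit.}
Take a tree $\T_j(\{p_0\})$ whose vertices of depth $j$ lie in $O$. Apply Lemma \ref{product} to an invariant field of speed $1$ and to fields whose values form a basis of $A(p_0)$. We take $B$ to be a box in the coordinates $(s,y)$. The vertical part $E_q$ of $\ker dy$ satisfies (a). Let $Y$ be the union of the plaques to which all fields of $\Z_1$ are tangent. It is closed. For $\epsilon>0$, let $\mathcal C$ be the set of curves which meet $Y$ and along which $y$ varies by at least $\epsilon$.

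Given $Z$, let $Z^*$ be its $\partial/\partial s$-component. Then $w_1=Z^*-Z$ lies in $A(X_q)$. Its values at the vertices of depth at most $j$ are continuous functions of the vertex. They vanish over $Y$, because the value at the root does. By (F), $\|w_1\|_{X_q}$ is therefore uniformly small near $Y$. Put $\ell(v)=\chi(q)|dy(v)|$, where $\chi\ge0$ equals $1$ near $Y$ and is supported very close to $Y$. Lemma \ref{transfer} gives ($\alpha$). If a curve with $\ell(\dot\gamma)=0$ meets $Y$, then $y$ is constant along it, which is ($\beta$). Letting $\epsilon\to0$, we find that for generic $Z$, the integral curves in $\Gamma$ which meet $Y$ stay in their plaque.

Let $p$ be a nearby point of the class. Then $A(p)$ contains $E_q$ and has the same dimension, so they are equal. By the product structure, this remains true along the plaque of $p$. As $Z^*-Z$ lies in these spaces, the plaque of $q$ is contained in $Y$. So $\gamma$ stays in this plaque, and all the assertions follow from the product structure.

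\medskip\noindent\emph{Case 2: there is an $H$-preorbit.}
Then $p_0$ is simple. We use $u$, $P$, $\rho$ and $E_q$ from Step 3. The degree $k$ of $P$ is $\codim A(p_0)$. Let $Y\subset B$ be the closed set on which $P_q$ has only real roots. For $\epsilon>0$, let $\mathcal C$ be the set of curves which meet $Y$ and along which some root reaches an imaginary part at least $\epsilon$.

Given $Z$, extend the function $du(Z)$ from the hypersurface $P_q(u)=0$ to a bounded continuous real function $\varphi(u,q)$. Put $b=\|\varphi\|+1$ and
\[\Phi(q)=-\sum_r\varphi(\operatorname{Re}r,q)\,\frac{P_q}{u-r},\]
where $r$ runs over the complex roots, with multiplicity. This real polynomial is continuous in $q$. By \eqref{roots}, $\Phi-dP(Z)$ is divisible by $\prod(u-r_i)^{k_i}$, the product being over the real roots. In particular it vanishes on $Y$.

So $v=\rho(\Phi-dP(Z))$ is small near $Y$, and it satisfies \eqref{roots} with $c=0$. By \eqref{near} and (M), there is $c=O(|v|)$ such that $w_1=v+v(c,0)$ lies in $A(X_q)$, with $\|w_1\|_{X_q}=O(|v|)$. Let $w=w_1+e$ be given by Lemma \ref{transfer}. The vectors $v(c,0)$ and $e$ only add small velocities to the real roots. Hence $dP(Z+w)\in\mathfrak h_b(P_q)$ near $Y$. With $\chi$ as in Case 1, the function
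\[\ell(v)=\chi(q)\operatorname{dist}\big(dP(v),\mathfrak h_b(P_q)\big)\]
thus satisfies ($\alpha$). It satisfies ($\beta$) by Lemma \ref{horizontal}. So for generic $Z$, the integral curves in $\Gamma$ which meet $Y$ stay in $Y$.

Let $p$ be a nearby point of the class. It has multiplicity $k$, so $P_q=(u-u(p))^k$, and $\gamma$ stays in $Y$. By \eqref{roots} and Lemma \ref{horizontal}, the roots $r_1(t)\le\dots\le r_k(t)$ of $P_{\gamma(t)}$ are Lipschitz. They define lifts $p_1(t),\dots,p_k(t)$ of $\gamma$ through $p$. At almost every time, all the roots are differentiable and equal roots have equal derivatives. Comparing $\dot P=-\sum\dot r_jP/(u-r_j)$ with \eqref{roots} then gives $\dot r_j=du(Z(p_j))$. Thus the $p_j$ are integral curves.

By (v) they lift along the $H$-preorbit of $p$. By (S), their limit secants lie in $U_p$. These also lie in the kernel of $TF$, since the curves have the same image. So the $p_j$ agree near $t_1$ with a single curve $p(t)$. The point $p(t)$ has multiplicity $k$ and, by (S), an $H$-preorbit. Hence $\codim A(p(t))=k$. The vertices above $p$ are regular, so their continuations are unique.

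Finally, two integral curves through $q$ both lie in the submanifold on which $P$ has a $k$-fold root. The preimage near $p$ is a smooth function on this submanifold. So a limit secant $v$ satisfies \eqref{roots}, and the corresponding vector at $p$ is a multiple of a limit secant of the lifts. This vector lies in $U_p$ by (S). Hence $v\in A(p)$.
\end{proof}

\subsection{Uniqueness along the strata: proof of Theorem \ref{generic}}
Let $Z$ satisfy Proposition \ref{strata}, and let $q$ be a base point. For large $n$, take the subtree of the vertices of depth less than $n$ which are joined to $q$ by regular points. By Lemma \ref{transv}(2), its cut consists of last singular points, free points, and points whose $g$-orbit stays in $\inte N$. Apply Proposition \ref{strata} to the first kind and (S) to the third. By (C) and (S) we obtain:
\begin{itemize}
\item[(K)] near $q$, $\dim U$ is constant along every integral curve through $q$, and the limit secants of two such curves lie in $K_q$.
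\end{itemize}

Let $q_0$ be a base point and $B$ a small closed box around it. Put
\[\Gamma=\{q\in\W\cap B:\ \dim U_q=\dim U_{q_0}\}.\]
By Proposition \ref{uniform}(a), $\dim U$ is lower semicontinuous, so $\Gamma$ is compact. Moreover $U_q=E_q$ on $\Gamma$. Hence $K_q$ is close to $K_{q_0}$, and $\|v\|_q\le C|v|$ on it. In a chart, let $\pi$ be the orthogonal projection onto $K_{q_0}$. For $\epsilon>0$, let $\mathcal C$ be the set of pairs of curves in $\Gamma$ which meet at some time, are at least $\epsilon$ apart at some time, and satisfy at all times
\begin{equation}\label{cone}
|\gamma_1-\gamma_2|\le2|\pi(\gamma_1-\gamma_2)|.
\end{equation}
Given $Z\in\Z_1$, take a smooth map $\psi$ close to $\pi(Z)$, and put $\ell(v)=|\pi v-\psi(q)|$. Condition ($\alpha$) holds because $\pi$ has a bounded inverse from $K_{q_0}$ to $K_q$. Condition ($\beta$) is Gronwall's lemma for $\pi(\gamma_1-\gamma_2)$. So a generic $Z$ has no pair of integral curves in $\mathcal C$, for any $\epsilon$.

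By (K), two integral curves through a base point of $\Gamma\cap\inte B$ stay in $\Gamma$ and satisfy \eqref{cone} for a short time. So they agree for a short time. By Lindel\"of's theorem, a generic $Z$ has this property at all base points.

Now let $p$ be any point. Some iterate $q$ of $p$ is a base point or is non-wandering, and two integral curves through $p$ have the same image near $q$. If the orbit from $p$ to $q$ is regular, they agree near $p$. Otherwise $q$ is a base point, by Lemma \ref{transv}(1), and they agree by the uniqueness of continuations in Proposition \ref{strata}. \qed

\section{A saddle-focus crossing a fold}
\begin{proof}[Proof of Theorem \ref{sharp}]
The invariant used below is analogous to those of quasi-transversal intersections of diffeomorphisms \cite{NPT}.

Let $f_0$ be the product of two maps. The first is $z\mapsto\lambda z$ on the Riemann sphere, with $0<|\lambda|<1$ and $\lambda\notin\R$. The second is a north-south map of $\mathbb S^{d-2}$ whose source $\nu$ has simple real eigenvalues. Then $f_0$ is Morse--Smale. Put $p=(0,\nu)$.

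Take a small wandering ball $B$ in the basin of the sink, away from the unstable manifold of the other saddle. We choose it to be the unit ball of a chart in which $W^u(p)$ is an affine subspace of codimension two, at distance $1/4$ from the centre. Let $\phi(x)=\rho(|x|)\,x/|x|$, where $\rho$ is the identity outside $(1/2,3/4)$, preserves this interval, and has exactly two critical points, both non-degenerate. Put $f=f_0\circ\phi$.

Conditions (i) and (ii) are clear. A tree has at most one singular vertex, which is a fold, so (iii) holds. For (iv), we need only consider trees which meet $B$. Their root is in the basin of the sink. It has at most one $H$-preorbit, since a ray meets $W^u(p)\cap B$ at most once. If there is a singular vertex, all the vertices in $B$ satisfy $|x|>1/2$. Rotations commute with $\phi$, so they give invariant fields whose values span the tangent spaces of the spheres through these vertices. These spheres are transverse to $W^u(p)$, which proves (iv). The kernels are radial, hence not tangent to $W^u(p)$.

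Let $f'$ be close to $f$. Its manifold $W^u(p)$ still crosses the fold set transversally, without tangency to the kernel. Let $x$ be a crossing point, and let $\iota$ be the germ at $x$ of the involution which exchanges the points with the same image. Take $y_k\in W^u(p)$ with $y_k\to x$. Pull $\iota(y_k)$ back along the preorbit of $x$ into a small neighbourhood of $p$, and then $n_k\to\infty$ more times within this neighbourhood. Let $\Delta\subset W^s_{loc}(p)$ be the set of all limits obtained in this way.

Suppose that the moduli of $\lambda$ and of the unstable eigenvalues at $p$ are multiplicatively independent. Then there is no resonance, and $f'$ is smoothly linearizable at $p$ by Sternberg's theorem \cite{St}. Let $s\in\mathbb C$ be the stable coordinate, transported to a neighbourhood of $x$. Let $\tau$ be a regular equation of the fold set in $W^u(p)$. As $\iota$ fixes the fold set, we have on $W^u(p)$
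\[s(\iota(y))=\tau(y)\,e(y)\]
with $e$ smooth. Moreover $e(x)\ne0$. Indeed, if $v$ is tangent to $W^u(p)$ and transverse to the fold, then $T\iota(v)-v$ is a non-zero vector of the kernel.

So $\Delta$ consists of the small limits of $\lambda^{-n_k}\tau(y_k)e(y_k)$, where $\tau(y_k)$ is an arbitrary real sequence tending to $0$. Its germ at $p$ does not depend on the neighbourhood. It is the germ of the closure of $\bigcup_n\R\,\lambda^{-n}e(x)$. This is a finite union of lines if $\arg\lambda\in\pi\mathbb Q$, and the whole stable plane otherwise.

A conjugacy between two maps close to $f$ preserves the fold set, where local injectivity fails, and it preserves the involutions. It also preserves $p$, the only fixed point other than the source to which a preorbit of a fold point tends. Hence it preserves the germs of $\Delta$ and of $W^s_{loc}(p)$. Every $f'$ is approximated by maps with independent moduli for which $\arg\lambda/\pi$ is rational, and by others for which it is irrational. These are not conjugate, so $f'$ is not structurally stable.
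\end{proof}

\end{document}
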